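# Which bodies does a cylindrical superlens cloak?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An annulus $r_1<|z|<r_2$ of permittivity $-1+i\delta$ cloaks polarizable dipoles placed in $r_2<|z|<r_*=(r_2^3/r_1)^{1/2}$ as $\delta\to0$. We determine what it does to dielectric bodies of fixed size and arbitrary Lipschitz shape, in the two-dimensional quasistatic regime. In the limit, each body either disappears completely or scatters exactly as if the lens were absent. Which case occurs is decided by an obstacle problem for subharmonic functions that involves only the geometry. In particular, there are simply connected bodies arbitrarily close to the lens that are not cloaked at all.

## 1. Introduction

### 1.1. The problem

Identify $\mathbb R^2$ with $\mathbb C$ and write $B_r=B(0,r)$. Fix $0<r_1<r_2$ and put
$$r_3=r_2^2/r_1,\qquad r_*=\sqrt{r_2r_3},\qquad d=\log(r_2/r_1),$$
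$$S=\{r_1<|z|<r_2\},\quad A=\{r_2<|z|<r_3\},\quad \Omega=\{|z|>r_2\},\quad E=\{|z|>r_3\}.$$
The harmonic function
$$\ell(z)=\tfrac2d\log(r_*/|z|)$$
equals $1,0,-1$ on the circles of radii $r_2,r_*,r_3$.

Let $D\subset\Omega$ be a bounded open set with Lipschitz boundary. Its finitely many components are the *bodies*. They may have holes and may touch the shell $S$. Their permittivity $a\in L^\infty(D;\mathbb C^{2\times2})$ is always assumed *passive*: for some $\lambda>0$,
$$\operatorname{Re}(a\xi\cdot\bar\xi)\ge\lambda|\xi|^2,\qquad \operatorname{Im}(a\xi\cdot\bar\xi)\ge0\qquad(\xi\in\mathbb C^2).$$
The dot product is bilinear throughout. For $0<\delta<1$, let $\varepsilon_\delta$ equal $(-1+i\delta)I$ in $S$, $a$ in $D$, and $I$ elsewhere.

Let $\mathcal H=\{\varphi\in H^1_{\rm loc}(\mathbb R^2):\nabla\varphi\in L^2\}$. An *incident potential* is a function $U_0\in\mathcal H$ that is harmonic in $B_{r_3}$. The total potential $u_\delta\in\mathcal H$ solves $\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=\Delta U_0$, that is,
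$$\int\varepsilon_\delta\nabla u_\delta\cdot\nabla\varphi=L(\varphi):=\int\nabla U_0\cdot\nabla\varphi\qquad(\varphi\in\mathcal H).\tag{1.1}$$
It exists and is unique up to a constant by the Lax–Milgram lemma, since $(\frac\delta2\operatorname{Re}+\operatorname{Im})(\varepsilon_\delta\xi\cdot\bar\xi)\ge c\delta|\xi|^2$. The scattered potential $u_\delta-U_0$ depends only on $U_0|_{S\cup D}$. Uniform applied fields are therefore included, by cutting them off far away.

The problem is to find the limit of $u_\delta$ seen by an exterior observer as $\delta\to0$, with $D$ fixed.

### 1.2. Previous results

Nicorovici, McPhedran and Milton [15] found that the lens alone becomes invisible. Milton and Nicorovici [8] proved that finitely many polarizable dipoles in the "cloaking region" $r_2<|z|<r_*$ are cloaked. They raised the question of bodies of finite size.

Bruno and Lintner [4] studied this question computationally and reported only partial cloaking, significant for small bodies. It was inferred in [9] that a dielectric body in the cloaking region is neither perfectly cloaked nor perfectly imaged. Bouchitté and Schweizer [3] proved cloaking for inclusions that shrink as $\delta\to0$. The works [1, 2, 7, 11] treat a different problem, that of prescribed sources normalized by the dissipated power.

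The best result I know for fixed bodies is due to Nguyen [13, Theorem 1]. An object with any real symmetric elliptic permittivity is cloaked if it lies in a sufficiently small disc centred on $\partial S$. The error is $O(\delta^\gamma)$ for any given $\gamma<1/2$, with the radius of the disc depending on $\gamma$. Versions for the Helmholtz and Maxwell equations, for small or thin objects adjacent to the shell, appear in [13, 14]. These are sufficient conditions. They do not decide the case of a body of given size and position.

### 1.3. New results

Let $\mathcal S$ be the class of subharmonic functions $\sigma$ on $\Omega$ such that
$$\sigma\le1\ \text{ in }\Omega,\qquad \sigma\le0\ \text{ in }D,\qquad \sigma\le-1\ \text{ in }E.$$
This class has a largest element $s$ (Section 3). By the maximum principle, on each body either $s\equiv0$ or $s<0$. Call the body **cloaked** in the first case and **visible** in the second. Let $D'$ be the union of the visible bodies.

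Let $\varepsilon'$ equal $a$ in $D'$ and $I$ elsewhere. Let $U\in\mathcal H$ solve (1.1) with $\varepsilon'$ in place of $\varepsilon_\delta$. Thus $U$ is the potential obtained by *deleting the lens and the cloaked bodies*.

**Hypothesis (C).** For some $\eta>0$, one of the following holds almost everywhere in $D$:

1. $a$ is real symmetric and $a\ge(1+\eta)I$;
2. $a$ is real symmetric and $a\le(1-\eta)I$;
3. $\operatorname{Im}(a\xi\cdot\bar\xi)\ge\eta|\xi|^2$ for all $\xi$.

The first case describes ordinary dielectrics, which may be inhomogeneous and anisotropic. The third describes bodies with a fixed absorption, however small.

**Theorem 1.** *Assume (C). For every incident potential and every $r>r_*$,*
$$\|\nabla(u_\delta-U)\|_{L^2(|z|>r)}\to0\qquad(\delta\to0),$$
*and $\nabla u_\delta\rightharpoonup\nabla U$ in $L^2(D')$. Moreover, $\nabla u_\delta\to\nabla U_0$ in $L^2(E)$ for all incident potentials if and only if $s\equiv0$ on $D$.*

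So a single body is never partially cloaked in the limit. Its fate depends neither on its material nor on the incident field. The criterion for total invisibility reduces to one Dirichlet problem.

**Corollary 2.** *Suppose $\overline D\subset A$. Let $h\in C(\overline A)$ be harmonic in $A\setminus\overline D$, with $h=1$ on $|z|=r_2$, $h=0$ on $\overline D$, and $h=-1$ on $|z|=r_3$. All bodies are cloaked if and only if $h$ is subharmonic in $A$. If $\partial D$ is $C^2$, with outer normal $\nu$, this means*
$$\partial_\nu h\ge0\quad\text{on }\partial D.$$

Bodies not contained in $B_{r_*}$ are always visible. The next two results show that the converse fails.

**Corollary 3.** *A body is visible if it contains a path along which a continuous branch of $\arg z$ changes by at least $\frac4\pi\operatorname{arccosh}(2)\,d\approx1.68\,d$. In particular, every annulus $r_2<|z|<r$, however thin, contains a smooth simply connected visible body.*

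**Corollary 4.** *Let $b=|z_0|\in[r_2,r_*)$ and $0<\rho<b$.*

*(i) If $b\log(r_*/b)\ge\rho+2\rho\log(2r_3/\rho)$ and $D\subset B(z_0,\rho)\cap\Omega$, then all bodies are cloaked.*

*(ii) Let $D=B(z_0,\rho)$ with $\rho<d_0:=\operatorname{dist}(z_0,\partial A)$. If $(b+\rho)\log\frac{r_*}{b-\rho}<2\rho\log(d_0/\rho)$, then $D$ is visible.*

*Hence, as $\rho\to0$, the transition for a disc occurs at $b=r_*-2\rho\log(r_*/\rho)+O(\rho)$.*

For example, take $r_1=2$ and $r_2=4$, so that $r_*\approx5.66$. A disc of radius $0.1$ is perfectly cloaked when $b=4.3$ and perfectly visible when $b=5.3$.

Without (C) we prove the following. For bodies outside the shell, it extends [13, Theorem 1] from points of the shell to the whole cloaking region. At the shell it improves the range of exponents from $\gamma<1/2$ to $\gamma<1$.

**Theorem 5.** *Let $r_2\le|z_0|<r_*$ and $0<\gamma<\ell(z_0)$. There is $\rho>0$, depending only on $r_1,r_2,|z_0|,\gamma$, with the following property. For every $D\subset B(z_0,\rho)\cap\Omega$ and every passive $a$,*
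$$\|\nabla(u_\delta-U_0)\|_{L^2(E)}=O(\delta^\gamma).$$

For general lossless bodies that violate (C), we obtain the classification only in a generic sense (Proposition 13). Finite frequencies, three dimensions and objects inside the core are not treated.

### 1.4. Method

We start from Nguyen's reflection technique [10]: reflecting the solution across both interfaces produces two Cauchy problems in $A$. We also use his device of removing the localized singularity [12, 13].

The new point is that the single weight $\delta^{-s}$ controls both Cauchy problems sharply. The first, combined with the Carleman–Hörmander identity for $\bar\partial$ [6], shows that cloaked bodies do not radiate. The second, combined with the subharmonicity of $\log|f|$ for holomorphic $f$, shows that the lens does not act on visible bodies. Corollary 2 is analogous to the positivity criterion of Pritsker and Varga for weighted polynomial approximation [17].

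Below, $\|\cdot\|_V$ is the $L^2(V)$ norm and $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm. Constants $c,C>0$ do not depend on $\delta$.

## 2. Reflections and energy bounds

If $\varphi\in\mathcal H$ vanishes in $E$, then $L(\varphi)=0$, because $U_0$ is harmonic in $B_{r_3}$. So $L(\varphi)$ depends only on $\varphi|_E$. Extending $\varphi|_E$ by inversion in $|z|=r_3$ gives
$$|L(\varphi)|\le C\|\nabla\varphi\|_E.\tag{2.1}$$

For $P\in L^2(\mathbb R^2;\mathbb C^2)$, define its potential $w[P]\in\mathcal H$, up to a constant, by
$$\int\nabla w[P]\cdot\nabla\varphi=-\int P\cdot\nabla\varphi\qquad(\varphi\in\mathcal H).$$
Then $\|\nabla w[P]\|\le\|P\|$. We write
$$u=u_\delta,\qquad M=\|\nabla u\|,\qquad P=1_D(a-I)\nabla u,\qquad w=w[P].$$

### 2.1. The two Cauchy problems

Following [10], reflect the shell and doubly reflect the core:
$$u_1(z)=u(r_2^2/\bar z)\quad(z\in A),\qquad u_2(z)=u(r_1z/r_3)\quad(z\in B_{r_3}).$$
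In $A$ put $v=u-u_1$ and $\Phi=u_1-u_2$. Then $v=0$ on $|z|=r_2$ and $\Phi=0$ on $|z|=r_3$.

Take $\varphi\in\mathcal H$, $\varphi_1\in H^1(A)$ and $\varphi_2\in H^1(B_{r_3})$, with $\varphi=\varphi_1$ on $|z|=r_2$ and $\varphi_1=\varphi_2$ on $|z|=r_3$. Test (1.1) with the function equal to $\varphi$ in $\Omega$, to $\varphi_1(r_2^2/\bar z)$ in $S$, and to $\varphi_2(r_3z/r_1)$ in $B_{r_1}$. Conformal invariance of the Dirichlet integral gives
$$\int_\Omega(\nabla u+P)\cdot\nabla\varphi+(-1+i\delta)\int_A\nabla u_1\cdot\nabla\varphi_1+\int_{B_{r_3}}\nabla u_2\cdot\nabla\varphi_2=L(\varphi).\tag{2.2}$$

Let $\psi\in H^1(A)$. Choosing $\varphi=\varphi_1=\psi$ in $A$, $\varphi=0$ in $E$, and $\varphi_2=0$ gives
$$\int_A(\nabla v+P+i\delta\nabla u_1)\cdot\nabla\psi=0\qquad\text{if }\psi=0\text{ on }|z|=r_3.\tag{2.3}$$
Choosing $\varphi=0$, $\varphi_1=\varphi_2=\psi$ in $A$, and $\varphi_2=0$ in $B_{r_2}$ gives
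$$\int_A(\nabla\Phi-i\delta\nabla u_1)\cdot\nabla\psi=0\qquad\text{if }\psi=0\text{ on }|z|=r_2.\tag{2.4}$$

Let $\hat u$ equal $u$ in $E$, $u-\Phi$ in $A$, and $u_2$ in $B_{r_2}$. The traces match, so $\hat u\in\mathcal H$. Put $e=\hat u-U_0-w$. Taking $\varphi_1=\varphi_2=\varphi$ in (2.2) gives $\int\nabla e\cdot\nabla\varphi=-i\delta\int_A\nabla u_1\cdot\nabla\varphi$. Hence
$$\|\nabla e\|\le\delta M.\tag{2.5}$$
The potential produced by the lens is
$$\Psi:=u-U_0-w=e+1_A\Phi\qquad\text{in }\Omega.\tag{2.6}$$
It is harmonic in $\Omega$, by (1.1) and the definition of $w$.

### 2.2. Energy bounds

**Lemma 6.** *For every passive $a$, we have $\delta M^2\le C(\delta+\|\nabla w\|_E)$.*

*Proof.* Extend $u|_S$ to $\tilde u\in\mathcal H$ with $\|\nabla\tilde u\|\le C\|\nabla u\|_S$. Test (1.1) with the conjugate of $u-\tilde u$, which vanishes in $S$, and take real parts. This gives $M^2\le CM(1+\|\nabla u\|_S)$, so $M\le C(1+\|\nabla u\|_S)$.

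Next test with $\bar u$ and take imaginary parts. We have $u=U_0+w+e$ in $E$, and $L(\overline{U_0})$ is real. So (2.1) and (2.5) give
$$\delta\|\nabla u\|_S^2\le\operatorname{Im}L(\bar w+\bar e)\le C(\|\nabla w\|_E+\delta M).$$
Thus $\delta M^2\le C(\delta+\|\nabla w\|_E+\delta M)$. The last term is absorbed by Young's inequality. ∎

**Lemma 7.** *Assume (C). Let $F\in L^2(D;\mathbb C^2)$ and $R=1_D(a-I)F$. Then $|R|\ge\eta|F|$ in $D$, and*
$$\Big|\int_D R\cdot\bar F+\|\nabla w[R]\|^2\Big|\ge c\|R\|^2.$$

*Proof.* In each case $|R\cdot\bar F|\ge\eta|F|^2$, which gives the first claim.

In case 1, $R\cdot\bar F\ge\eta|F|^2\ge c|R|^2$. In case 3, the same holds for $\operatorname{Im}(R\cdot\bar F)$. In case 2, $\eta I\le I-a\le(1-\lambda)I$, so $-R\cdot\bar F\ge|R|^2/(1-\lambda)$, whereas $\|\nabla w[R]\|^2\le\|R\|^2$. ∎

**Lemma 8.** *Under (C), $\|P\|+\|\nabla u\|_D\le C$ and $\delta M^2\le C$.*

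*Proof.* Taking $\psi=\bar v$ in (2.4) gives $|\int_A\nabla v\cdot\nabla\bar\Phi|\le C\delta M^2$. Taking $\psi=\bar\Phi$ in (2.3) then gives
$$\Big|\int_AP\cdot\nabla\bar\Phi\Big|\le C\delta M^2.$$
By (2.6) and the identity $\int P\cdot\nabla\bar w=-\|\nabla w\|^2$,
$$\int P\cdot\nabla\bar u+\|\nabla w\|^2=\int P\cdot\nabla(\overline{U_0}+\bar e)+\int_AP\cdot\nabla\bar\Phi.$$
Lemma 7 now yields
$$\|P\|^2\le C\|P\|(1+\delta M)+C\delta M^2.$$
By Lemma 6, $(\delta M)^2\le\delta M^2\le C(1+\|P\|)$. Hence $\|P\|^2\le C(1+\|P\|)^{3/2}$, so $\|P\|$ is bounded. The other two bounds follow from Lemmas 7 and 6. ∎

### 2.3. A first-order form of (2.3)

From now on, *real* vectors are identified with complex numbers. Thus $2\bar\partial f=\nabla f$ for real $f$, where $\bar\partial=\frac12(\partial_x+i\partial_y)$.

**Lemma 9.** *Let $(P^\flat,G)$ be either the componentwise real parts or the componentwise imaginary parts of $(P,\ i\delta1_A\nabla u_1)$. Then $\|G\|\le\delta M$, and there is $g\in H^1(B_{r_3})$ with*
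$$g=0\ \text{ in }B_{r_2},\qquad 2\bar\partial g=-(P^\flat+G)\ \text{ in }B_{r_3},\qquad\|g\|_{H^1(B_{r_3})}\le CM.$$

*Proof.* Let $v^\flat$ be the corresponding part of $v$, extended by zero to $B_{r_2}$. By (2.3), the real field $J=\nabla v^\flat+P^\flat+G$ is divergence free in $B_{r_3}$. It vanishes in $B_{r_2}$.

Hence there is a real $\tilde v\in H^1(B_{r_3})$, vanishing in $B_{r_2}$, with $\nabla\tilde v=iJ$. Put $g=v^\flat+i\tilde v$. Then $2\bar\partial g=\nabla v^\flat-J$, as required. The norm bound follows from Poincaré's inequality. ∎

## 3. The extremal function

We use three standard facts about subharmonic functions; see [18] for the first two.

- For a family that is locally bounded above, the upper semicontinuous regularization of the supremum is subharmonic. The same holds for the $\limsup$ of such a sequence, allowing the constant $-\infty$.
- A subharmonic function is at every point the limit of its averages over small discs.
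- A bounded subharmonic function belongs to $H^1_{\rm loc}$. This follows from Caccioppoli's inequality for its mollifications.

Put $s=\sup_{\sigma\in\mathcal S}\sigma$. Since $D$ and $E$ are open, the regularization of $s$ belongs to $\mathcal S$. Hence $s\in\mathcal S$.

The constant $-1$ belongs to $\mathcal S$, so $|s|\le1$ and $s=-1$ in $E$. The maximum principle in $r_2<|z|<r$, with $r\downarrow r_3$, gives
$$s\le\ell\qquad\text{in }A.\tag{3.1}$$
So every open set on which $s$ vanishes lies in $B_{r_*}$.

Poisson modification in a disc compactly contained in $A\setminus\overline D$ preserves $\mathcal S$. Therefore $s$ is harmonic in $A\setminus\overline D$. Let $\mu=\Delta s$, a positive measure on $\Omega$.

**Lemma 10.** *There is a Lipschitz open set $Z\subset\Omega\cap B_{r_*}$, possibly empty, with the following properties, where $\Gamma=\partial Z\cap\Omega$.*

*(a) $s=0$ in $Z$, and $D\cap Z=D\setminus D'$.*

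*(b) $s$ is continuous in a neighbourhood of $\Gamma$.*

*(c) On $\Gamma$, the measure $\mu$ and arclength are mutually absolutely continuous.*

*Proof.* The boundary $\partial D$ is a finite union of disjoint Lipschitz Jordan curves. Each curve borders one body and one component of $\mathbb C\setminus\overline D$.

Call a component of $\mathbb C\setminus\partial D$ *null* if it lies in $\Omega$ and $s$ vanishes identically on it. Let $Z$ be the interior of the closure of the union of the null components. Then $\partial Z$ consists of the curves that border exactly one null component, so $Z$ is Lipschitz. We have $s=0$ almost everywhere in $Z$, hence everywhere in $Z$. This proves (a).

Fix $p\in\Gamma$. Choose a small rectangle $Q\Subset A$ around $p$ that $\partial D$ crosses as a Lipschitz graph $\Lambda$. The graph divides $Q$ into $Q\cap Z$ and a Lipschitz Jordan domain $W$. The domain $W$ lies in a component that is not null.

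*Step 1: $W$ is disjoint from $\overline D$.* Otherwise $W\subset D$. Then $s\le0$ almost everywhere in $Q$, hence everywhere in $Q$. The maximum principle gives $s\equiv0$ in $Q$, and then in the body containing $W$. That body would be null, a contradiction. In particular, $s$ is harmonic in $W$.

*Step 2: $s\not\equiv0$ in $W$.* Otherwise $s$ vanishes on the component $V$ of $A\setminus\overline D$ that contains $W$, and $V\subset B_{r_*}$.

Suppose there is a point $p_1\in\partial V\setminus\overline D$. Then $|p_1|=r_2$. Take a disc $B(p_2,\rho)\subset B_{r_2}$ tangent to $\partial B_{r_2}$ at $p_1$, so small that $B(p_2,2\rho)$ misses $D\cup E$. The function
$$\max\{-1,\ 1-2\log_2(|z-p_2|/\rho)\}$$
belongs to $\mathcal S$ and tends to $1$ at $p_1$. This contradicts $s=0$ in $V$.

Hence $\partial V\subset\overline D$. Then $V$ is a null component, again a contradiction.

*Step 3: proof of (b) and (c).* We have $s\in H^1(Q)$ and $s=0$ in $Q\cap Z$. So the harmonic function $s|_W$ has zero trace on $\Lambda$. By boundary regularity in Lipschitz domains [5, §8.10], it extends continuously by zero to $\Lambda$. Thus $s$ agrees almost everywhere in $Q$, and hence everywhere in $Q$, with a continuous function. This proves (b).

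Let $\Theta$ map the unit disc $\mathbb D$ conformally onto $W$. Since $\partial W$ is a rectifiable Jordan curve, $\Theta$ extends to a homeomorphism of the closures. Moreover, both $\Theta$ and $\Theta^{-1}$ preserve boundary sets of zero length. These are the theorems of Carathéodory and of F. and M. Riesz [16, Chapters 2 and 6].

By Schwarz reflection, $s\circ\Theta$ extends harmonically across the arc $\Lambda'=\Theta^{-1}(\Lambda)$. Its inward normal derivative $n$ is real analytic on $\Lambda'$. By Step 2 and uniqueness for the Cauchy problem, $n\not\equiv0$, so the zeros of $n$ are isolated. For $\chi\in C_c^\infty(Q)$,
$$\int\chi\,d\mu=-\int_W\nabla s\cdot\nabla\chi=-\int_{\mathbb D}\nabla(s\circ\Theta)\cdot\nabla(\chi\circ\Theta)=\int_{\Lambda'}(\chi\circ\Theta)\,n\,d\theta.$$
So $\mu|_Q$ is the image of $n\,d\theta$ under $\Theta$. Since $\mu\ge0$, we have $n>0$ almost everywhere, and (c) follows. ∎

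## 4. Proof of Theorem 1

### 4.1. A Carleman estimate

**Lemma 11.** *Let $\tau_k\to\infty$, and let $g_k\in H^1_0(\Omega)$ satisfy*
$$\int_\Omega|\bar\partial g_k|^2\exp(\tau_ks)\le C.$$
*Then $(g_k)$ is bounded in $H^1(Z)$, and each of its weak limit points belongs to $H^1_0(Z)$.*

*Proof.* For $g\in C_c^\infty(\Omega)$ and smooth real $\phi$,
$$\int|\bar\partial g|^2\exp\phi=\int|\partial g+g\,\partial\phi|^2\exp\phi+\frac14\int|g|^2(\Delta\phi)\exp\phi.\tag{4.1}$$
Indeed, the operator $T=\bar\partial-\frac12\bar\partial\phi$ has formal adjoint $T^*=-\partial-\frac12\partial\phi$, and $T^*T-TT^*=\frac14\Delta\phi$. Applying this to $g\exp(\phi/2)$ gives (4.1).

Take $\phi=\tau s_j$, where $\tau>0$ and the $s_j$ are mollifications of $s$. They are subharmonic near $\operatorname{supp}g$ and converge to $s$ boundedly and pointwise. We pass to the limit in the three terms of (4.1).

- The left side tends to $\int|\bar\partial g|^2\exp(\tau s)$.
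- On each compact subset of $Z$, $s_j=0$ for large $j$. So the lower limit of the first term on the right is at least $\int_Z|\partial g|^2$.
- Choose a cutoff $0\le\chi\le1$, equal to $1$ on $\Gamma\cap\operatorname{supp}g$ and compactly supported in an open set where $s$ is continuous. On $\operatorname{supp}\chi$ we have $s_j\to s$ uniformly, and $\Delta s_j\to\mu$ weakly as measures. So the lower limit of the last term is at least $\frac\tau4\int\chi|g|^2\exp(\tau s)\,d\mu\ge\frac\tau4\int_\Gamma|g|^2\,d\mu$.

On $\Gamma$, let $m$ be the minimum of $1$ and the density of $\mu$ with respect to arclength. On $\partial Z\setminus\Gamma\subset\partial\Omega$, where $g$ vanishes, put $m=1$. By Lemma 10, $0<m\le1$ almost everywhere on $\partial Z$. We have shown that
$$\int_Z|\partial g|^2+\frac\tau4\int_{\partial Z}m|g|^2\le\int_\Omega|\bar\partial g|^2\exp(\tau s).$$
By density and the trace theorem, this holds for all $g\in H_0^1(\Omega)$. The right side also bounds $\int_Z|\bar\partial g|^2$. Hence
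$$\|\nabla g_k\|_Z\le C,\qquad\int_{\partial Z}m|g_k|^2\le C/\tau_k.$$
The expression $(\|\nabla g\|_Z^2+\int_{\partial Z}m|g|^2)^{1/2}$ vanishes on no nonzero locally constant function. By Rellich's theorem it is therefore an equivalent norm on $H^1(Z)$. So $(g_k)$ is bounded in $H^1(Z)$. Any weak limit $g_0$ satisfies $\int_{\partial Z}m|g_0|^2=0$, and so has zero trace. ∎

### 4.2. Cloaked bodies do not radiate

Assume (C) for the rest of this section. Take any sequence $\delta_k\to0$ and put $\tau_k=\log(1/\delta_k)$. A subscript $k$ refers to $\delta=\delta_k$. By Lemma 8 we may pass to a subsequence with $P_k\rightharpoonup P_0$ in $L^2$. We claim that
$$\nabla w[1_ZP_0]=0\qquad\text{a.e. outside }Z.\tag{4.2}$$

Let $g_k$ be given by Lemma 9, and extend it to $E$ by $g_k(z)=g_k(r_3^2/\bar z)$. The extension vanishes for $|z|>r_3^2/r_2$. So $g_k\in H^1_0(\Omega)$, and $\|\nabla g_k\|_E\le CM_k$.

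The weight $\exp(\tau_ks)=\delta_k^{-s}$ is at most $1$ in $D$, at most $1/\delta_k$ in $\Omega$, and equal to $\delta_k$ in $E$. By Lemma 8,
$$\int_\Omega|\bar\partial g_k|^2\exp(\tau_ks)\le C\Big(\|P_k\|^2+\delta_k^{-1}(\delta_kM_k)^2+\delta_kM_k^2\Big)\le C.$$
By Lemma 11, a subsequence converges weakly in $H^1(Z)$ to some $g_0\in H^1_0(Z)$. Since $\|G_k\|\to0$, we have $2\bar\partial g_0=-P_0^\flat$ in $Z$.

Extend $g_0$ by zero. Then, in the whole plane,
$$\nabla\operatorname{Re}g_0+1_ZP_0^\flat=-i\nabla\operatorname{Im}g_0.$$
The right side is the rotated gradient of a compactly supported $H^1$ function, so it is orthogonal to all gradients. Thus $w[1_ZP_0^\flat]=\operatorname{Re}g_0$ up to a constant. This holds for both the real and the imaginary part of $P_0$, which proves (4.2).

### 4.3. The lens does not act on visible bodies

**Lemma 12.** *We have $\nabla\Psi_k\rightharpoonup0$ in $L^2(D')$, and $\|\nabla\Psi_k\|_{\{|z|>r\}}\to0$ for every $r>r_*$.*

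*Proof.* By (2.5), (2.6) and Lemma 8,
$$\|\nabla\Psi_k\|_\Omega^2\le C\delta_k^{-1},\qquad\|\nabla\Psi_k\|_D^2\le C,\qquad\|\nabla\Psi_k\|_E^2\le C\delta_k.\tag{4.3}$$

Let $f_k$ denote $\partial\Psi_k$ or $\partial\overline{\Psi_k}$. Both are holomorphic in $\Omega$. The mean value inequality turns (4.3) into pointwise bounds for $|f_k|^2$, of the same orders, on compact subsets of $\Omega$, $D$ and $E$.

The subharmonic functions $\sigma_k=\tau_k^{-1}\log|f_k|^2$ are therefore locally uniformly bounded above. Their upper limit is at most $1$ in $\Omega$, at most $0$ in $D$, and at most $-1$ in $E$. Its regularization belongs to $\mathcal S$ or is identically $-\infty$. In either case,
$$\limsup_k\sigma_k\le s<0\qquad\text{in }D'.$$
So $f_k\to0$ pointwise in $D'$. Since $(f_k)$ is bounded in $L^2(D')$, it tends to zero weakly. This proves the first claim.

For the second, $\Psi_k$ is harmonic with finite energy in $\Omega$. So it has an expansion $c_0+\sum_{n\ne0}c_n|z|^{-|n|}\exp(in\theta)$, and
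$$\|\nabla\Psi_k\|_{\{|z|>r\}}^2=2\pi\sum_{n\neq0}|n||c_n|^2r^{-2|n|}.$$
By Hölder's inequality and (4.3), this is at most $C\delta_k^{-\ell(r)}$ for $r_2\le r\le r_3$. Finally, $\ell(r)<0$ for $r>r_*$. ∎

### 4.4. Conclusion

*Identification of the limit.* Put $\tilde U=U_0+w[1_{D'}P_0]$. By Lemma 10(a), $P_0=1_ZP_0+1_{D'}P_0$. So (4.2) gives
$$\nabla(U_0+w_k)\rightharpoonup\nabla\tilde U\qquad\text{in }L^2(\mathbb R^2\setminus Z).\tag{4.4}$$
By (2.6) and Lemma 12, $\nabla u_{\delta_k}\rightharpoonup\nabla\tilde U$ in $L^2(D')$. Hence $P_0=(a-I)\nabla\tilde U$ in $D'$. The definition of $\tilde U$ now says that $\int\varepsilon'\nabla\tilde U\cdot\nabla\varphi=L(\varphi)$ for all $\varphi\in\mathcal H$. So $\tilde U=U$ up to a constant.

*Strong convergence.* Fix $r_*<r'<r$, and let $N=\{r'<|z|<r\}$. Put $y_k=U_0+w_k-U$, normalized to have mean zero on $N$. By (4.4) and Rellich's theorem, $\|y_k\|_N\to0$.

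Outside $B_{r_*}$ we have $P_k=(\varepsilon'-I)\nabla(U+y_k+\Psi_k)$. So for every $\varphi\in\mathcal H$ vanishing in $B_{r_*}$,
$$\int\varepsilon'\nabla y_k\cdot\nabla\varphi=-\int(\varepsilon'-I)\nabla\Psi_k\cdot\nabla\varphi.$$
Take $\varphi=\chi^2\bar y_k$, where $\chi$ is smooth and real, vanishes in $B_{r'}$, and equals $1$ outside $B_r$. Since $\|\nabla y_k\|\le C$, we obtain
$$\|\chi\nabla y_k\|^2\le C\big(\|y_k\|_N+\|\nabla\Psi_k\|_{\{|z|>r'\}}\big)\to0.$$
As $\nabla(u_{\delta_k}-U)=\nabla y_k+\nabla\Psi_k$, strong convergence follows along the subsequence. The sequence $(\delta_k)$ was arbitrary, so both convergence statements hold as $\delta\to0$.

*The last assertion.* If $D'=\emptyset$, then $\nabla U=\nabla U_0$.

Suppose $D'\neq\emptyset$. Choose a real $U_0$ equal to $\operatorname{Re}z$ on a disc containing $D\cup B_{r_3}$. Put $R=1_{D'}(a-I)\nabla U$, so that $U-U_0=w[R]$. Then
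$$\int R\cdot\nabla\bar U+\|\nabla w[R]\|^2=\int R\cdot\nabla U_0=-L(U-U_0).$$
If $\nabla U=\nabla U_0$ in $E$, the right side vanishes by (2.1). Lemma 7 then gives $R=0$, so $\nabla U=\nabla U_0$ everywhere. This contradicts $|R|\ge\eta|\nabla U|$ in $D'$. Theorem 1 is proved. ∎

## 5. Geometric consequences

### Proof of Corollary 2

Suppose $h$ is subharmonic in $A$, and extend it by $-1$ to $E$. Since $h\ge-1$, the sub-mean inequality also holds on $|z|=r_3$. So $h\in\mathcal S$, and $s\ge h=0$ in $D$.

Conversely, suppose $s=0$ in $D$. By Lemma 10, $s$ is continuous near $\overline D$ and vanishes on $\overline D$. By (3.1) and the maximum principle, $s\le h$ in $A$. At a point of $\overline D$, the means of $h$ over small circles are thus at least those of $s$, which are nonnegative. Elsewhere $h$ is harmonic. So $h$ is subharmonic.

If $\partial D$ is $C^2$, then $\Delta h$ is $\partial_\nu h$ times arclength on $\partial D$, with the derivative taken from outside $D$. ∎

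### Proof of Corollary 3

Use the conformal coordinates $z=r_3\exp(ix-y)$, $0<y<d$, on the universal cover of $A$. In these coordinates $\ell=2y/d-1$. Define $x_*>0$ by $\cosh(\pi x_*/2d)=2$.

Suppose the body is cloaked, so that it lies in $A$. After a rotation, its lift contains a path $\Pi$ in $[-x_*,x_*]\times(0,d)$ joining the two vertical sides. We have $s=0$ near $\Pi$, and so $\ell\ge0$ on $\Pi$.

For $0\le t\le2$ consider the harmonic function
$$q_t(x,y)=-1+\frac{ty}{d}+\cosh\frac{\pi x}{2d}\,\sin\frac{\pi y}{2d}.$$
For $0<y<d$ it is strictly increasing in $y$, and it satisfies $q_t>\ell$ on $x=\pm x_*$. Also $q_t=-1$ on $y=0$.

We have $q_2>\ell\ge0$ on $\Pi$, while $q_0<0$ where $\Pi$ meets $x=0$. So for some $t$ the minimum of $q_t$ on $\Pi$ is $0$. It is attained at a point $(x_0,y_0)$ with $|x_0|<x_*$. On the segment $\{x_0\}\times(0,y_0)$ we have $q_t<0$, so this segment misses $\Pi$.

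Let $W$ be the component of $\big((-x_*,x_*)\times(0,d)\big)\setminus\Pi$ containing the segment. Since $\Pi$ separates the side $y=0$ from the side $y=d$, the closure of $W$ does not meet $y=d$. By (3.1), $\limsup(s-q_t)\le0$ at every point of $\partial W$. The maximum principle gives $s\le q_t<0$ on the segment. This contradicts $s=0$ near $(x_0,y_0)$.

For the last statement, take a thin smooth neighbourhood of a long enough spiral arc in $r_2<|z|<r$. ∎

### Proof of Corollary 4

Rotate so that $z_0=b$. For $\kappa\ge0$, let $\sigma_\kappa=0$ in $B(b,\rho)$, and for $|z-b|\ge\rho$ put
$$\sigma_\kappa(z)=\log\frac b{|z|}+\log\Big|1+\frac{\rho^2}{b(z-b)}\Big|+\kappa\log\frac{|z-b|}\rho.$$
This function is harmonic outside the closed disc, except at $0$. On $|z-b|=\rho$, direct computation gives
$$\sigma_\kappa=0,\qquad\rho\,\partial_\nu\sigma_\kappa=\frac{b^2-\rho^2}{|z|^2}-1+\kappa.$$
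The minimum of the last expression is $\kappa-2\rho/(b+\rho)$, attained at $z=b+\rho$.

(i) Take $\kappa=2\rho/b$. Then $\sigma_\kappa$ is subharmonic in $\mathbb C\setminus\{0\}$. On $\overline A$, both inside and outside the disc,
$$\sigma_\kappa\le\log\frac b{|z|}+\frac\rho b+\frac{2\rho}b\log\frac{2r_3}\rho\le\log\frac{r_*}{|z|}.$$
The hypothesis also gives $\rho\le r_*-b$, so $D\subset A$. Thus $\max\{-1,\frac2d\sigma_\kappa\}$, extended from $A$ by $-1$, belongs to $\mathcal S$ and vanishes on $D$.

(ii) Choose $0\le\kappa<2\rho/(b+\rho)$ with $\kappa\log(d_0/\rho)\ge\log\frac{r_*}{b-\rho}$. On $\partial A$,
$$\sigma_\kappa\ge\log\frac{b-\rho}{|z|}+\kappa\log\frac{d_0}\rho\ge\log\frac{r_*}{|z|}.$$
So $h\le\frac2d\sigma_\kappa$ in $A\setminus D$, with equality on $\partial D$. Hence $\partial_\nu h(b+\rho)<0$, and Corollary 2 applies.

Finally, suppose $r_*-b=O(\rho\log(r_*/\rho))$. The left sides of the conditions in (i) and (ii) are then $r_*-b+O(\rho)$. The right sides are $2\rho\log(r_*/\rho)+O(\rho)$. For small $\rho$, concavity of $b\log(r_*/b)$ extends condition (i) to all smaller $b\ge r_2$. Discs with $b\ge r_*$ are visible by (3.1). ∎

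## 6. Materials that do not satisfy (C)

### Proof of Theorem 5

As in [13, 14], we use an interpolation inequality with exponent greater than $1/2$.

Choose $r_2'<r_2$ and $r_3'<r_3$ close to $r_2$ and $r_3$. Put
$$A'=\{r_2'<|z|<r_3'\},\qquad\omega(z)=\frac{\log(r_3'/|z|)}{\log(r_3'/r_2')}.$$
Then $\omega(z_0)$ is close to $(1+\ell(z_0))/2$. So we may arrange that $\omega>(1+\gamma)/2$ on a closed disc $\overline{B(z_0,\rho_1)}\subset A'$. Next choose $\rho<\rho_1/2$ so small that
$$\omega_\rho(z):=\omega(z)-\frac{\log(2r_3/|z-z_0|)}{\log(r_3/\rho)}\ge\frac{1+\gamma}2\qquad\text{on }|z-z_0|=\rho_1.$$
The function $\omega_\rho$ is harmonic in $V=A'\setminus\overline{B(z_0,2\rho)}$. It is at most $1$ on $|z|=r_2'$, and at most $0$ on the rest of $\partial V$.

Take $g$ and $G$ from Lemma 9, and put $f=g+\frac1{2\pi z}*G$. Then $2\bar\partial f=-P^\flat$ in $B_{r_3}$. So $f$ is holomorphic in $B_{r_3}\setminus\overline{B(z_0,\rho)}$. Young's convolution inequality gives
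$$\|f\|_{B_{r_3}}\le CM,\qquad\|f\|_{B_{r_2}}\le C\delta M.$$
Hence $|f|\le CM$ on $\partial V$, and $|f|\le C\delta M$ on $|z|=r_2'$. The maximum principle for $\log|f|$ gives $|f|\le CM\delta^{\omega_\rho}$ in $V$.

For $\zeta\in E$ we have, up to a constant,
$$w[P^\flat](\zeta)=-\frac1{2\pi}\operatorname{Re}\int\frac{P^\flat(z)}{\zeta-z}\,dx\,dy.$$
By Stokes' formula,
$$2\pi|\nabla w[P^\flat](\zeta)|=\Big|\int\frac{P^\flat(z)}{(\zeta-z)^2}\,dx\,dy\Big|=\Big|\oint_{|z-z_0|=\rho_1}\frac{f(z)\,dz}{(\zeta-z)^2}\Big|\le\frac{CM\delta^{(1+\gamma)/2}}{|\zeta|^2}.$$

Put $X=\|\nabla w\|_E$. This estimate and Lemma 6 give
$$X^2\le C\delta^{\gamma}\cdot\delta M^2\le C\delta^\gamma(\delta+X).$$
Since $\gamma<1$, it follows that $X\le C\delta^\gamma$. Lemma 6 then gives $\delta M\le C\delta^{(1+\gamma)/2}\le C\delta^\gamma$. Finally, $u-U_0=w+e$ in $E$, and (2.5) completes the proof. ∎

### Generic lossless materials

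Let $a\ge\lambda I$ be real symmetric, with no condition on the sign of $a-I$. Write $u_{\delta,t}$ and $U^t$ for $u_\delta$ and $U$ with $a$ replaced by $a+tI$.

**Proposition 13.** *For any incident potentials $U_0$ and $V_0$,*
$$\int\nabla V_0\cdot\nabla(u_{\delta,t}-U^t)\to0\qquad(\delta\to0)$$
*in Lebesgue measure as a function of $t\in(-\lambda/2,\lambda/2)$.*

These pairings include every measurement $\int f\,(u_{\delta,t}-U^t)$ with $f\in L^2$ of mean zero and compact support in $E$.

*Proof.* The pairing is symmetric and bilinear in $(U_0,V_0)$. By polarization we may assume that $V_0=U_0$ is real.

The function $F_\delta(t)=L(u_{\delta,t}-U^t)$ is holomorphic near the closed half-disc $\{|t|\le\lambda/2,\ \operatorname{Im}t\ge0\}$. When $\operatorname{Im}t>0$, case 3 of (C) holds. So $F_\delta(t)\to0$ for such $t$, by Theorem 1 and (2.1).

Testing (1.1) with $\bar u_{\delta,t}$ gives $\operatorname{Im}L(u_{\delta,t})\le0$. The function $L(U^t)$ is bounded by some $K>0$ on the half-disc and is real on its diameter. So $\operatorname{Im}F_\delta\le K$ on the half-disc, and $\operatorname{Im}F_\delta\le0$ on the diameter.

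It follows that $k_\delta=F_\delta/(F_\delta-2iK)$ satisfies $|k_\delta|\le1$ on the half-disc, and $\operatorname{Re}k_\delta\ge|k_\delta|^2$ on the diameter. Let $\omega_0$ be harmonic measure of the half-disc at an interior point $t_0$. By dominated convergence,
$$\int_{\rm diameter}|k_\delta|^2\,d\omega_0\le\operatorname{Re}k_\delta(t_0)-\int_{\rm arc}\operatorname{Re}k_\delta\,d\omega_0\to0.$$
On the diameter, $\omega_0$ is equivalent to Lebesgue measure. So $k_\delta$, and therefore $F_\delta$, tends to zero in measure. ∎
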